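# Optimal noise rates for global hypercontractivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller, Lifshitz and Marcus proved that an $r$-global function on a product space satisfies $\|T_\rho f\|_q\le\|f\|_2$ for $\rho\le\frac{\log q}{32rq}$. We determine the largest admissible $\rho$ within a factor $2$ for all $q>2$ and $r>1$. We find its exact asymptotics as $q\to\infty$, $q\to2$, $r\to\infty$ and $r\to1$, and its exact value for every $q$ once $r$ is large. We also find the exact rate of the $L^p\to L^2$ inequality for all $1<p<2$ and $r>1$. In the level-$d$ inequality for global functions, we replace the factor $2200r^2$ by the optimal one, which grows like $er/\log r$. The main tool is a weighted $L^2$ inequality for spread weights.

## 1. Introduction

Let $(\Omega,\mu)$ be a finite probability space with positive atoms. For functions on $(\Omega^n,\mu^n)$, let $E_i$ average over coordinate $i$, and put $L_i=I-E_i$. Write $E_S$ and $L_S$ for the products over $i\in S$. Set
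$$f^{=S}=L_SE_{S^c}f,\qquad T_\rho f=\prod_i(E_i+\rho L_i)f=\sum_S\rho^{|S|}f^{=S}.$$
The components $f^{=S}$ are orthogonal. Their sums over $|S|=d$ and over $|S|\le d$ are denoted $f^{=d}$ and $f^{\le d}$. Logarithms are natural.

Let $f_{S\to x}$ be the restriction obtained by fixing the coordinates in $S$ to $x\in\Omega^S$. Define the norm
$$\gamma_{p,r}(f)=\max_{S,x}\,r^{-|S|}\|f_{S\to x}\|_p\ \ge\ \|f\|_p .$$
We call $f$ **$(p,r)$-global** if $\gamma_{p,r}(f)=\|f\|_p$. For $1<p<q$ and $r>1$, let $\rho^*_{p\to q}(r)$ be the largest $\rho\in[0,1]$ such that $\|T_\rho f\|_q\le\|f\|_p$ for all $\Omega,\mu,n$ and all $(p,r)$-global $f$. The inequality then holds for every smaller $\rho$ as well.

### Previous results

On the uniform cube, the optimal $2\to q$ rate for arbitrary functions is $1/\sqrt{q-1}$ (Bonami [1]). Optimal rates for arbitrary functions on biased cubes are given in [2]; they degenerate with the bias. Keevash, Lifshitz, Long and Minzer [4] discovered that globalness gives rates independent of the measure.

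The best bounds I know of are those of Keller, Lifshitz and Marcus [5]. Their main theorem (Theorems 1.3 and 4.10) states that
$$\|T_\rho f\|_q^q\le\gamma_{2,r}(f)^{q-2}\|f\|_2^2\quad\text{for all } f \tag{1}$$
whenever $\rho\le\frac{\log q}{32rq}$. They show that the order $\log q/q$ is correct for a fixed value of $r$. Their more technical Theorem 4.5, combined with Lemma 4.9, gives (1) whenever $\rho'=\sqrt{2q}\,\rho$ satisfies
$$\rho'\le\tfrac13,\qquad \rho'\Big(1+\frac{2(q-2)}{\log(1/\rho')}\Big)\le\sqrt q\,(\sqrt2\,r)^{-(1-2/q)}. \tag{2}$$
As $q\to\infty$, this allows $\rho\sim\frac{\log q}{8rq}$. Hopkins [3] later gave a different proof, which loses a factor $\log q$ but extends to high-dimensional expanders.

The level-$d$ inequality [5, Theorem 5.3] concerns Boolean $f$ of mean $\delta$ with $\mathbb E f_{S\to x}\le r^{|S|}\delta$ for $|S|\le d$. It states that, for $d\le\frac14\log(1/\delta)$,
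$$\|f^{=d}\|_2^2\le\delta^2\Big(\frac{2200\,r^2\log(1/\delta)}d\Big)^d. \tag{3}$$

### New results

For $0<\alpha<1$ and $t\ge0$, define $c_\alpha(t)>1$ by
$$\frac1{c_\alpha(t)-1}=\frac1{t^\alpha-1}-\frac1{\alpha(t-1)},\qquad c_\alpha(1)=\frac{1+\alpha}{1-\alpha}. \tag{4}$$
The value at $1$ makes $c_\alpha$ continuous. For example, $c_{1/2}(t)=2+\sqrt t$.

**Theorem 1.** *Let $q>2$, $r\ge1$, $0\le\rho\le1$ and $b=1+\rho(r-1)$. Then (1) holds if*
$$\rho^2\,c_{1-2/q}(b^q)\le1. \tag{5}$$
*In particular, it holds if*
$$(q-1)\,\rho^2\,\big(1+\rho(r-1)\big)^{q-2}\le1. \tag{6}$$

**Theorem 2.** *For $q>2$ and $r>1$, write $\rho^*=\rho^*_{2\to q}(r)$. Then*
$$\frac{\bar\rho}2\le\rho^*\le\bar\rho,\qquad\text{where}\quad\bar\rho=\frac{\big(1+(r-1)\sqrt{q/2}\big)^{2/q}-1}{r-1}\ \ge\ \frac{\log q}{rq}.$$
*Moreover, with the other parameter fixed:*

- *(a) $\rho^*\sim\dfrac{\log q}{(r-1)q}$ as $q\to\infty$;*
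- *(b) $\rho^*\sim r^{-(1-2/q)}$ as $r\to\infty$;*
- *(c) $\rho^*\to1/\sqrt{q-1}$ as $r\to1$;*
- *(d) $1-\rho^*\sim\frac{q-2}4\Lambda(r^2)$ as $q\to2$, where $\Lambda(R)=\big(\frac1{\log R}-\frac1{R-1}\big)^{-1}$.*

*In each case the lower bound on $\rho^*$ is supplied by Theorem 1.*

For fixed $r$, the gain over (2) is in the constant, which becomes optimal. For $r$ near $1$, the order of magnitude changes. At $r=1+q^{-1/2}$ the true rate is $\Theta(q^{-1/2})$, whereas (2) gives $O(\log q/q)$.

As a numerical example, (5) and (13) below give $0.487\le\rho^*_{2\to4}(2)\le0.494$. The main theorem of [5] gives $0.0054$, and (2) gives less than $0.118$.

**Theorem 3 (exact rates).**

*(a) Let $q>2$ and $s=q/(q-1)$. Let $\rho_1$ be the largest $\rho\in[0,1]$ such that*
$$r^{2-s}(1+\rho y)^s\le(1+y)^s-s(1-\rho)y+(1-\tfrac s2)(r^2-1)\quad\text{for all }y\ge-1 .$$
*Then $\rho^*_{2\to q}(r)\le\rho_1$ for all $r>1$. There is $r_0(q)$ such that, for $r\ge r_0(q)$, we have $\rho^*_{2\to q}(r)=\rho_1$, and (1) holds at this rate.*

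*(b) For all $1<p<2$ and $r>1$,*
$$\rho^*_{p\to2}(r)=c_{2/p-1}(r^p)^{-1/2}.$$
*At this rate, $\|T_\rho f\|_2^2\le\gamma_{p,r}(f)^{2-p}\|f\|_p^p$ for all $f$.*

I do not know whether equality in (a) also holds for $r<r_0(q)$, and I have not made $r_0(q)$ explicit.

**Theorem 4 (optimal level-$d$ inequality).** *For $r>1$, put $\kappa(r)=\frac{(r-1)^2}{r\log r-r+1}$. Let $d\ge1$ and $\delta>0$. Suppose that $f:\Omega^n\to\mathbb R$ satisfies $\|f_{S\to x}\|_1\le r^{|S|}\delta$ for all $|S|\le d$ and all $x$. Suppose also that $\|f\|_2^2\le\delta^2e^H$, where $H\ge d$. Then*
$$\|f^{\le d}\|_2^2\le\delta^2\Big(\frac{e\,\kappa(r)\,H}d\Big)^d .$$
*In particular, (3) holds with $e\kappa(r)$ in place of $2200r^2$, for all $d\le\log(1/\delta)$. For every $r>1$, it fails with any smaller constant.*

Here $\kappa(r)\sim r/\log r$ as $r\to\infty$. As $r\to1$ we have $e\kappa(r)\to2e$, the classical constant for the uniform cube. Theorem 4 also removes the hypothesis on $L^2$ norms of restrictions from the real-valued inequality [5, Theorem 5.4].

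**Method.** As in [4, 5], we split a function into $E_i$ and $L_i$ parts one coordinate at a time. The new step is to place the globalness in a separate weight, which is transformed by *positive* operators. No comparison with Gaussians is needed. Theorem 1 follows by taking a power of $|T_\rho f|$ itself as the weight.

## 2. The function $c_\alpha$

Write $z=t^\alpha$ and $\ell=1+\alpha(t-1)$. For $t\ne1$ we have $\ell>z$, and (4) rearranges to
$$c_\alpha(t)=1+\frac{(\ell-1)(z-1)}{\ell-z}=z+\frac{(z-1)^2}{\ell-z}. \tag{7}$$
Consequently, for $t\ge0$ and real $u,v$,
$$t^\alpha(u+v)^2\le\big(1+\alpha(t-1)\big)u^2+2uv+c_\alpha(t)v^2. \tag{8}$$
Indeed, the difference of the two sides is $\big((\ell-z)u-(z-1)v\big)^2/(\ell-z)$ if $t\neq1$, and $(c_\alpha(1)-1)v^2$ if $t=1$.

**Lemma 5.** *The function $c_\alpha^{1/\alpha}$ is concave and nondecreasing on $[0,\infty)$.*

*Proof.* We use the classical Nevanlinna representation in the following form [7, Theorem 6.2]. Suppose a nonnegative function on $(0,\infty)$ has a finite limit at $0$ and continues analytically to the upper half-plane $\mathbb H$ with nonnegative imaginary part. Then it equals
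$$A_0+A_1t+\int_{(0,\infty)}\frac t{t+x}\,d\sigma(x)$$
with $A_0,A_1\ge0$ and $\sigma$ a positive measure. Such a function is concave and nondecreasing. It therefore suffices to continue $c=c_\alpha$ to a nonvanishing function on $\mathbb H$ with $0\le\arg c\le\theta:=\pi\alpha$.

Using the principal branch, put $\varphi(t)=\frac1{t^\alpha-1}-\frac1{\alpha(t-1)}$. The singularity at $1$ is removable. Thus $\varphi$ is holomorphic in $\mathbb H$ and continuous on $\overline{\mathbb H}$, and it tends to $0$ at infinity. It is positive on $[0,\infty)$ and has negative imaginary part on $(-\infty,0)$. By the maximum principle, $\operatorname{Im}\varphi<0$ in $\mathbb H$.

Hence $c=1+1/\varphi$ is continuous and nonvanishing on $\overline{\mathbb H}$. Its argument lies in $[0,\pi)$, is continuous on $\overline{\mathbb H}$, is harmonic in $\mathbb H$, and vanishes on $[0,\infty)$. By the maximum principle for bounded harmonic functions, it remains to show that $\arg c(-x)\le\theta$ for $x>0$.

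Put $z=x^\alpha e^{i\theta}$ and $\lambda=\alpha(1+x)$. Then
$$c(-x)=\frac{(1+\lambda)z-1}{z+\lambda-1},\qquad \operatorname{Im}\frac{c(-x)}z=-\frac{\sin\theta\,(P-2\cos\theta)}{|z+\lambda-1|^2},$$
where $P=(1+\lambda)x^\alpha+(1-\lambda)x^{-\alpha}$. So we need $P\ge2\cos\theta$. There are three cases.

- If $x\ge1$, then $P\ge x^\alpha+x^{-\alpha}\ge2$.
- If $x<1$ and $\alpha\le\frac12$, then $\lambda\le2\alpha\le\sin\theta$. Hence $P\ge2\sqrt{1-\lambda^2}\ge2\cos\theta$.
- If $x<1$ and $\alpha>\frac12$, then
$$P\ge(1+\alpha)x^\alpha+(1-\alpha)x^{-\alpha}-\alpha\ge2\sqrt{1-\alpha^2}-\alpha.$$
For $\alpha\le\frac23$ this is positive, while $\cos\theta<0$. For $\alpha\ge\frac23$ it is at least $-1\ge2\cos\theta$. ∎

**Lemma 6.** *For $R>1$, we have $c_\alpha(R)\le\frac{1+\alpha}{1-\alpha}R^\alpha$ and $c_\alpha(R)\le\frac{\kappa(R)}{1-\alpha}$.*

*Proof.* By Lemma 5, $c_\alpha(t)^{1/\alpha}/t$ is nonincreasing. This gives the first bound.

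For the second, let $X(u)=1+u(R-1)$. By (7) and Taylor's formula,
$$c_\alpha(R)-1=\frac\alpha{1-\alpha}\cdot\frac{\int_0^1X^{\alpha-1}\,du}{\int_0^1X^{\alpha-1}\frac{1-u}X\,du}.$$
Both $X^{\alpha-1}$ and $(1-u)/X$ are decreasing. By Chebyshev's integral inequality, the last ratio is at most $\big(\int_0^1\frac{1-u}X\,du\big)^{-1}=\kappa(R)$. Since $\kappa(R)\ge2$, we get $c_\alpha(R)\le1+\frac{\alpha}{1-\alpha}\kappa(R)\le\frac{\kappa(R)}{1-\alpha}$. ∎

## 3. A weighted inequality

Call $F\ge0$ **$R$-spread** if $\mathbb EF_{S\to x}\le R^{|S|}$ for all $S$ and $x$, including $S=\emptyset$.

**Proposition 7.** *Let $R\ge1$ and $0<\alpha<1$. If $F$ is $R$-spread, then every $g:\Omega^n\to\mathbb R$ satisfies*
$$\mathbb E[F^\alpha g^2]\le\sum_Sc_\alpha(R)^{|S|}\,\|g^{=S}\|_2^2 .$$
*If $g=g^{\le d}$, the spread condition is needed only for $|S|\le d$.*

*Proof.* Let $w_0+w_1t$ be the tangent line to $c_\alpha^{1/\alpha}$ at $R$. By Lemma 5, $w_0,w_1\ge0$ and $c_\alpha(t)\le(w_0+w_1t)^\alpha$, with equality at $R$. Put $W_i=w_0E_i+w_1I$.

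We claim that every $F\ge0$, spread or not, and every $g$ satisfy
$$\mathbb E[F^\alpha g^2]\le\mathbb E\big[(E_iF)^\alpha(E_ig)^2\big]+\mathbb E\big[(W_iF)^\alpha(L_ig)^2\big]. \tag{9}$$
Fix all coordinates except the $i$th. If $E_iF=0$, then $F$ vanishes on this fibre and there is nothing to prove. Otherwise apply (8) with $t=F/E_iF$, $u=E_ig$ and $v=L_ig$. Multiply by $(E_iF)^\alpha$ and average over coordinate $i$. Since $E_it=1$ and $E_iv=0$, this gives (9).

Applying (9) for $i=1,\dots,n$ in turn yields
$$\mathbb E[F^\alpha g^2]\le\sum_S\mathbb E\big[F_S^\alpha\,(g^{=S})^2\big],\qquad F_S=\Big(\prod_{i\in S}W_i\Big)E_{S^c}F .$$
Finally,
$$F_S(x)=\sum_{U\subseteq S}w_0^{|S|-|U|}w_1^{|U|}\,\mathbb EF_{U\to x_U}\le(w_0+w_1R)^{|S|}=c_\alpha(R)^{|S|/\alpha}.$$
This bound is needed only for those $S$ with $g^{=S}\neq0$. ∎

## 4. Consequences of the weighted inequality

### Proof of Theorem 1

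Put $\alpha=1-2/q$, so that $c_\alpha(1)=q-1$. By Lemma 6, (6) implies (5). Assume (5) and write $\gamma=\gamma_{2,r}$. We induct on $n$. The cases $n=0$ and $f=0$ are trivial.

Let $h=T_\rho f$. Restricting one coordinate gives
$$h_{i\to x_i}=T_\rho\big(\rho f_{i\to x_i}+(1-\rho)E_if\big).$$
We have $\gamma(f_{i\to x_i})\le r\gamma(f)$ by definition, and $\gamma(E_if)\le\gamma(f)$ by Jensen's inequality. So the function in parentheses has $\gamma$-norm at most $b\gamma(f)$. Iterating, $h_{S\to x}=T_\rho f'$ for some $f'$ on $\Omega^{S^c}$ with $\gamma(f')\le b^{|S|}\gamma(f)$. The induction hypothesis therefore gives
$$\|h_{S\to x}\|_q\le b^{|S|}\gamma(f)\qquad\text{for all }S\ne\emptyset .$$

Let $M=\max\{\gamma(f),\|h\|_q\}$. Then $F=|h|^q/M^q$ is $b^q$-spread. By Proposition 7 and (5),
$$\|h\|_q^q=M^{q-2}\,\mathbb E[F^\alpha h^2]\le M^{q-2}\sum_S\big(\rho^2c_\alpha(b^q)\big)^{|S|}\|f^{=S}\|_2^2\le M^{q-2}\|f\|_2^2 .$$
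If $M>\gamma(f)$, then $M=\|h\|_q$, and the display gives $M\le\|f\|_2\le\gamma(f)$, a contradiction. So $M=\gamma(f)$, and the display is (1). ∎

### The inequality in Theorem 3(b)

Normalise $\gamma_{p,r}(f)=1$, so that $F=|f|^p$ is $r^p$-spread. Let $\alpha=2/p-1$, and suppose $\rho^2c_\alpha(r^p)\le1$. For every $g$, Cauchy–Schwarz and Proposition 7 give
$$\langle T_\rho f,g\rangle^2=\langle f,T_\rho g\rangle^2\le\mathbb E|f|^p\cdot\mathbb E\big[F^\alpha(T_\rho g)^2\big]\le\|f\|_p^p\,\|g\|_2^2 .$$
Take $g=T_\rho f$. Optimality of the rate is proved in Section 5. ∎

### Proof of Theorem 4

By continuity we may assume $H>d$. Put $\alpha=1-d/H$ and $g=f^{\le d}$. By Hölder's inequality,
$$\mathbb E|f|^{2-\alpha}\le\|f\|_1^\alpha\|f\|_2^{2(1-\alpha)}\le\delta^{2-\alpha}e^d .$$
Cauchy–Schwarz and Proposition 7, applied to $F=|f|/\delta$, give
$$\|g\|_2^4=\langle f,g\rangle^2\le\mathbb E|f|^{2-\alpha}\cdot\mathbb E\big[|f|^\alpha g^2\big]\le\delta^2e^d\,c_\alpha(r)^d\,\|g\|_2^2 .$$
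By Lemma 6, $c_\alpha(r)\le\kappa(r)H/d$. This proves the inequality. For Boolean $f$ of mean $\delta$, take $H=\log(1/\delta)$.

For optimality, let $\Omega=\{0,1\}$ and $\mu(1)=\varepsilon$, where $r\varepsilon<1\le r(1-\varepsilon)$. Let $f$ be the indicator of the slice $\sum x_i=\lfloor r\varepsilon n\rfloor$, and let $\delta=\mathbb Ef$. Let $X$ be uniform on this slice. If $x\in\{0,1\}^S$ has $j$ ones, then
$$\Pr[X_S=x]\le(r\varepsilon)^j\le r^{|S|}\mu^S(x).$$
Hence $\mathbb Ef_{S\to x}\le r^{|S|}\delta$.

Fix $d$ and let $n\to\infty$. By Stirling's formula, $\log(1/\delta)\sim nI_\varepsilon$, where
$$I_\varepsilon=r\varepsilon\log r+(1-r\varepsilon)\log\frac{1-r\varepsilon}{1-\varepsilon}.$$
Any $d$ coordinates of $X$ converge in law to independent Bernoulli$(r\varepsilon)$ variables. Expanding $f$ in the orthonormal basis $\prod_{i\in S}\frac{x_i-\varepsilon}{\sqrt{\varepsilon(1-\varepsilon)}}$ therefore gives
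$$\|f^{=d}\|_2^2\sim\delta^2\binom nd\Big(\frac{(r-1)^2\varepsilon}{1-\varepsilon}\Big)^d\sim\frac{\delta^2\log^d(1/\delta)}{d!}\Big(\frac{(r-1)^2\varepsilon}{(1-\varepsilon)I_\varepsilon}\Big)^d .$$
As $\varepsilon\to0$, the last parenthesis tends to $\kappa(r)$. So any constant that can replace $2200r^2$ in (3) is at least $\kappa(r)\,d/(d!)^{1/d}$ for every $d$. This tends to $e\kappa(r)$. ∎

## 5. Upper bounds on the rate

Fix $1<p<q$ and $r>1$. Put $R=r^p$, $s=q/(q-1)$ and $a=s(1/p-1/q)$. For $t\ge0$ and $y\ge-1$, define
$$B(y)=(1+y)^s-1-sy,\qquad D_\rho(t,y)=t^a(1+\rho y)^s-1-a(t-1)-s\rho y .$$

**Proposition 8.** *If $0\le\rho\le\rho^*_{p\to q}(r)$, then*
$$D_\rho(R,y)\le B(y)\qquad\text{for all }y\ge-1. \tag{10}$$

*Proof.* **Step 1: from global functions to all functions.** We show that every $f\ge0$ satisfies
$$\|T_\rho f\|_q^q\le C\,\gamma_{p,r}(f)^{q-p}\|f\|_p^p,\qquad C=C(p,q,r). \tag{11}$$
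Normalise $\|f\|_p=1$. Put $\gamma=\gamma_{p,r}(f)\ge1$ and $M=\lceil\gamma^pR/(R-1)\rceil$. On $M$ disjoint blocks of variables, define
$$g(x^1,\dots,x^M)=\Big(\frac1M\sum_jf(x^j)^p\Big)^{1/p}.$$
Then $\|g\|_p=1$. If $S$ has $k_j$ coordinates in block $j$, then
$$\|g_{S\to x}\|_p^p\le1+\frac{\gamma^p}M\sum_{j:\,k_j>0}R^{k_j}\le1+\sum_j(R^{k_j}-1)\le R^{|S|}.$$
So $g$ is $(p,r)$-global, and $\|T_\rho g\|_q\le1$.

The variables $Z_j=(T_\rho f)(x^j)^q$ are independent and identically distributed. Since $g\ge M^{-1/p}f(x^j)$ for each $j$, we get $\mathbb E\max_jZ_j\le M^{q/p}$. Let $\tau=2M^{q/p}$, so that $\Pr[\max_jZ_j\le\tau]\ge\frac12$. Considering the disjoint events on which exactly one $Z_j$ exceeds $\tau$, we obtain
$$M^{q/p}\ge\tfrac M2\,\mathbb E[Z_11_{Z_1>\tau}].$$
Also $\mathbb E[Z_11_{Z_1\le\tau}]\le\tau^{1-p/q}\|T_\rho f\|_p^p\le2M^{q/p-1}$. Thus $\mathbb EZ_1\le4M^{q/p-1}$, which proves (11).

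**Step 2: tensor powers.** On $\{0,1\}$, let $\mu(1)=\varepsilon<1/R$. Put $F(1)=R$ and $F(0)=\frac{1-\varepsilon R}{1-\varepsilon}$. Then $F^{\otimes n}$ is $R$-spread.

Let $f\ge0$ be a function on $\{0,1\}$, and let $\beta=q/p-1$. Write $f^{\otimes n}=\sum_{m=0}^nf_m$, where $f_m$ is supported on the slice $\sum x_i=m$. On this slice $f^{\otimes n}$ and $F^{\otimes n}$ take constant values $u_m$ and $v_m$. Hence $f_m^p\le(u_m^p/v_m)F^{\otimes n}$, and so $\gamma_{p,r}(f_m)^p\le u_m^p/v_m$. By (11),
$$\|T_\rho f_m\|_q^q\le C\,u_m^qv_m^{-\beta}\Pr\Big[\sum x_i=m\Big]\le C\,\big(\mathbb Ef^qF^{-\beta}\big)^n .$$
The triangle inequality gives $\|T_\rho f\|_q^{qn}\le C(n+1)^q(\mathbb Ef^qF^{-\beta})^n$. Letting $n\to\infty$, we get $\|T_\rho f\|_q^q\le\mathbb Ef^qF^{-\beta}$.

Thus $h\mapsto T_\rho(F^{\beta/q}h)$ is a contraction on $L^q$. Its adjoint is a contraction on $L^s$. Since $s\beta/q=a$, this says that
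$$\mathbb E\big[F^a(T_\rho g)^s\big]\le\mathbb Eg^s\qquad\text{for all }g\ge0. \tag{12}$$
Take $g(0)=1$ and $g(1)=1+y$. Comparing first-order terms as $\varepsilon\to0$ gives
$$R^a(1+\rho y)^s-1-a(R-1)+s(1-\rho)y\le(1+y)^s-1,$$
which is (10). ∎

For $p=2$ we have $a=1-s/2$, and (10) is the condition in Theorem 3(a). Hence $\rho^*_{2\to q}(r)\le\rho_1$.

For $q=2$ we have $s=2$ and $a=2/p-1$. With $z=R^a$ and $\ell=1+a(R-1)$, condition (10) reads
$$(\ell-z)-2(z-1)\rho y+(1-z\rho^2)y^2\ge0.$$
Choose $\rho y=(\ell-z)/(z-1)$. By (7), this gives $\rho^{-2}\ge c_a(R)$, which **completes the proof of Theorem 3(b)**.

We also need a simpler bound. On the two-point space with $\mu(1)=\varepsilon$, the function with $f(0)=1$ and $f(1)=r$ is $(2,r)$-global. Expand $\|T_\rho f\|_q^q\le\|f\|_2^q$ to first order in $\varepsilon$. With $b=1+\rho(r-1)$, every $\rho\le\rho^*_{2\to q}(r)$ must satisfy
$$b^q-1-q(b-1)\le\tfrac q2(r-1)^2. \tag{13}$$

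## 6. Proof of Theorem 2

Put $k=q/2>1$.

**Upper bound.** Bernoulli's inequality gives $(b^k-1)^2\le b^q-1-q(b-1)$. So (13) implies $b^k\le1+(r-1)\sqrt k$, that is, $\rho^*\le\bar\rho$.

**Lower bound.** Let $\rho=\bar\rho/2$ and $x=\rho(r-1)$. Then
$$(r-1)\sqrt k=(1+2x)^k-1=k\int_0^x\big[(1+x+u)^{k-1}+(1+x-u)^{k-1}\big]\,du .$$
The integrand is at least $\min(2,2^{k-1})(1+x)^{k-1}$, by convexity if $k\ge2$ and by subadditivity if $k\le2$. Moreover $\min(4,4^{k-1})\ge2-1/k$. Squaring therefore gives $(r-1)^2\ge(2k-1)x^2(1+x)^{2k-2}$, which is (6).

**Comparison with $\log q/(rq)$.** Let $\theta=1-1/r$. By AM–GM and $r\ge e^\theta$,
$$1+(r-1)\sqrt k=r(1-\theta+\theta\sqrt k)\ge e^\theta k^{\theta/2}\ge q^{\theta/2}.$$
Hence $\bar\rho\ge\frac{\theta\log q}{q(r-1)}=\frac{\log q}{rq}$.

**(a)** We have $\bar\rho\sim\frac{\log q}{(r-1)q}$. If $\rho=\frac{\theta\log q}{(r-1)q}$ with fixed $0<\theta<1$, then $b^q\le q^\theta$. The left side of (6) is then $O(q^{\theta-1}\log^2q)=o(1)$.

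**(b)** Letting $y\to\infty$ in (10) gives $r^{2-s}(\rho^*)^s\le1$, that is, $\rho^*\le r^{-(1-2/q)}$. Conversely, let $\rho=\theta r^{-(1-2/q)}$ with fixed $0<\theta<1$. Then $b\sim\rho r\to\infty$. Since $c_\alpha(t)\sim t^\alpha$ as $t\to\infty$, the left side of (5) tends to $\theta^q<1$.

**(c)** The left side of (13) is at least $\binom q2(b-1)^2$, so $\rho^*\le(q-1)^{-1/2}$. Every smaller $\rho$ satisfies (6) when $r$ is close enough to $1$.

**(d)** Let $R=r^2$. By (4), $c_\alpha(t)=1+\alpha\Lambda(t)+O(\alpha^2)$ uniformly for $t$ near $R$. So for fixed $\theta>1$, the rate $\rho=1-\theta\Lambda(R)(q-2)/4$ satisfies (5) when $q$ is close to $2$.

Conversely, let $\tau=1-\rho^*$, which we now know is $O(q-2)$. For fixed $y>0$, expanding (10) gives
$$a\big[(1+y)^2\log R-R+1\big]\le2\tau y^2+O\big((q-2)^2\big),\qquad a\sim\tfrac{q-2}2 .$$
At $1+y=(R-1)/\log R$, the bracket equals $\Lambda(R)y^2$. Hence $\tau\ge(1-o(1))\Lambda(R)(q-2)/4$. ∎

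## 7. The exact rate for large $r$

We now finish the proof of Theorem 3(a). Keep the notation of Section 5 with $p=2$, so that $1<s<2$, $a=1-s/2$ and $R=r^2$. The first ingredient is an $L^s$ analogue of Proposition 7.

**Lemma 9.** *Let $w(t)=w_0+w_1t$, where $w_0,w_1\ge0$ and $w(R)\le1$. Suppose that*
$$D_\rho(t,y)\le w(t)^aB(y)\qquad\text{for all }t\ge0,\ y\ge-1. \tag{14}$$
*Then (1) holds.*

*Proof.* Let $\Phi(u,v)=u^s-v^s-sv^{s-1}(u-v)\ge0$ on $[0,\infty)^2$. This function is convex, a fact familiar from the tensorisation argument of Latała and Oleszkiewicz [6]. Indeed, its Hessian is
$$s(s-1)\begin{pmatrix}u^{s-2}&-v^{s-2}\\-v^{s-2}&v^{s-3}\big((s-1)v+(2-s)u\big)\end{pmatrix},$$
which is positive semidefinite by AM–GM. Since $\Phi$ is $s$-homogeneous, $N=\Phi^{1/s}$ is the gauge of the convex set $\{\Phi\le1\}$. So $N$ is convex too.

We prove (12) for every $R$-spread $F$ on $\Omega^n$, by induction on $n$. The case $n=0$ is trivial. Let $T'$ be the noise operator on the first $n-1$ coordinates, and put $G=w_0E_nF+w_1F$. Apply (14) with $t=F/E_nF$ and $1+y=T'g/T'E_ng$, and average over the last coordinate. This gives
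$$E_n\big[F^a(T_\rho g)^s\big]\le(E_nF)^a(T'E_ng)^s+E_n\big[G^aN(T'g,T'E_ng)^s\big].$$
If either denominator vanishes, the left side is zero and the inequality still holds.

By Jensen's inequality, $N(T'g,T'E_ng)\le T'N(g,E_ng)$. The function $E_nF$ is $R$-spread on $\Omega^{n-1}$. So is each $G_{n\to x_n}$, because $w_0+w_1R\le1$. The induction hypothesis now gives
$$\mathbb E\big[F^a(T_\rho g)^s\big]\le\mathbb E(E_ng)^s+\mathbb E\,\Phi(g,E_ng)=\mathbb Eg^s .$$

To deduce (1), we may assume $f\ge0$ and $\gamma_{2,r}(f)=1$. Then $F=f^2$ is $R$-spread. Since $s(1-2/q)=2a$, Hölder's inequality gives, for $g\ge0$,
$$\langle T_\rho f,g\rangle=\mathbb E\big[f^{2/q}\cdot f^{1-2/q}T_\rho g\big]\le\|f\|_2^{2/q}\big(\mathbb EF^a(T_\rho g)^s\big)^{1/s}\le\|f\|_2^{2/q}\|g\|_s .$$
Duality gives (1). ∎

It remains to construct $w$ when $\rho=\rho_1$. Below, constants depend only on $q$. Put
$$K=\rho^{-s/a},\qquad\eta=K^{1-s},\qquad\nu=1-(s-1)(1-a)\in(0,1).$$
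For $\xi>0$, define
$$\omega_\rho(\xi)=\sup_{y\ge-1,\ y\ne0}\frac{D_\rho(K\xi,y)}{B(y)} .$$
Letting $y\to\infty$ shows that $\omega_\rho(\xi)\ge\xi^a$. Define $\Theta_\rho$ by
$$\omega_\rho(\xi)^{1/a}=\xi+\eta\,\Theta_\rho(\xi).$$

**Lemma 10.** *As $\rho\to0$:*

1. *$\Theta_\rho(\xi)\le C\xi^\nu+o(1)$, uniformly for $\xi>0$.*
2. *$\Theta_\rho\to C_0\xi^\nu$ in $C^2$ on every compact subinterval of $(0,\infty)$, where $C_0>0$.*

*Proof.* **The range $y\le1/\rho$.** Since $s=2(1-a)$, AM–GM gives $t^a(1+\rho y)^s\le at+(1-a)(1+\rho y)^2$. Hence $D_\rho(t,y)\le(1-a)\rho^2y^2$. By Taylor's theorem, $B(y)\ge\binom s2(2/\rho)^{s-2}y^2$. In this range, therefore,
$$D_\rho/B\le C\rho^s=CK^{-a}. \tag{15}$$

**The range $y\ge1/\rho$.** Here $B(y)\ge y^s/C$ and $D_\rho(K\xi,y)\le\xi^a(2y)^s$, so $D_\rho/B\le C\xi^a$. More precisely,
$$\begin{aligned}D_\rho(K\xi,y)-\xi^aB(y)&=\xi^a\big[sy+1+(y+\tfrac1\rho)^s-(y+1)^s\big]-aK\xi-(1-a)-s\rho y\\&\le C\xi^a\big(y+y^{s-1}/\rho\big)-aK\xi .\end{aligned}\tag{16}$$
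Young's inequality with exponents $s$ and $q$ gives
$$C\xi^ay\le\tfrac a2K\xi+C'\eta\,\xi^{a+\nu-1}y^s,\qquad C\xi^ay^{s-1}/\rho\le\tfrac a2K\xi+C'\xi^a(K\xi)^{-q/2}y^s .$$
Since $\min(1,t^{-q/2})\le1/t$, these bounds combine to
$$D_\rho/B\le\xi^a\Big(1+C\min\big\{1,\ \eta\xi^{\nu-1}+(K\xi)^{-1}\big\}\Big).$$
Together with (15), this yields $\omega_\rho(\xi)^{1/a}\le\xi+C\eta\xi^\nu+C/K$. Part 1 follows because $1/(K\eta)=K^{s-2}\to0$.

**Part 2.** Let $\xi$ range over a compact interval. By (15) and $\omega_\rho\ge\xi^a$, the values $y\le1/\rho$ do not affect the supremum when $\rho$ is small. For the remaining values, write $y=Kz$, where $z\ge1/(\rho K)$ and $1/(\rho K)\to0$. Put
$$J_\rho(\xi,z)=\frac1\eta\Big(\frac{D_\rho(K\xi,Kz)}{B(Kz)}-\xi^a\Big).$$
We have $K^{-s}B(Kz)\to z^s$ and $K^{s-2}/\rho=\rho^{2s-1}\to0$. The identity in (16) therefore shows that
$$J_\rho(\xi,z)\to J(\xi,z)=(s\xi^az-a\xi)\,z^{-s},$$
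locally uniformly on $(0,\infty)^2$, together with all derivatives.

The function $J(\xi,\cdot)$ has a unique maximum, at $z=a\xi^{1-a}/(s-1)$. This maximum is nondegenerate, and its value is $C_1\xi^{a+\nu-1}$ with $C_1>0$. By the inequality in (16), uniformly for small $\rho$ and for $\xi$ in our interval, $J_\rho$ is negative for small $z$ and at most $O(z^{1-s})$ for large $z$. So the maximisers of $J_\rho(\xi,\cdot)$ stay in a fixed compact interval, and they converge uniformly to the maximiser of $J(\xi,\cdot)$.

By nondegeneracy and the implicit function theorem, $\psi_\rho=\max_zJ_\rho$ converges in $C^2$ to $C_1\xi^{a+\nu-1}$. Hence
$$\Theta_\rho=\frac{(\xi^a+\eta\psi_\rho)^{1/a}-\xi}\eta\ \longrightarrow\ \frac{C_1}a\,\xi^\nu\quad\text{in }C^2 .\qquad∎$$

**Proof of Theorem 3(a).** Condition (10) says that $\omega_\rho(R/K)\le1$. By Lemma 10, for large $R$ it holds at the value of $\rho$ for which $K=2R$. It also forces $R/K\le1$, since $\omega_\rho(\xi)\ge\xi^a$. So for $\rho=\rho_1$ we have $\xi_0:=R/K\in[\frac12,1]$. In particular, $\rho_1\to0$ as $r\to\infty$.

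Let $\ell$ be the tangent line to $\Theta_{\rho_1}$ at $\xi_0$, and let $r$ be large. By part 2 of Lemma 10, the slope and intercept of $\ell$ are both at least some $\delta=\delta(q)>0$. By part 1,
$$\Theta_{\rho_1}(\xi)\le\delta(1+\xi)\le\ell(\xi)$$
outside a fixed compact subinterval of $(0,\infty)$ containing $[\frac12,1]$. On that subinterval $\Theta_{\rho_1}$ is concave, by part 2. Thus $\Theta_{\rho_1}\le\ell$ everywhere.

Define $w$ by $w(K\xi)=\xi+\eta\,\ell(\xi)$. It is affine with nonnegative coefficients. It satisfies (14), the cases $t=0$ and $y=0$ following by continuity. Finally, $w(R)=\omega_{\rho_1}(\xi_0)^{1/a}\le1$.

By Lemma 9, (1) holds at $\rho=\rho_1$. Together with Proposition 8, this gives $\rho^*_{2\to q}(r)=\rho_1$. ∎
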